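# A short solution of the Hurwitz problem for abelian differentials, after Boulanger, Gutiérrez-Romo and Lanneau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all six main theorems of Boulanger, Gutiérrez-Romo and Lanneau on the maximal number of translations of an abelian differential. The only group theory needed is Sylow's theorems, basic facts on $p$-groups, and one application of Frobenius' normal complement theorem. The proof also shows that the four slopes they left open do not occur.

## 1. Introduction

Let $\omega$ be a nonzero holomorphic 1-form on a compact Riemann surface $X$ of genus $g\ge2$. A *translation* is an automorphism of $X$ preserving $\omega$. Let $\mathsf t(g)$ be the largest order of a translation group in genus $g$, and put

$$\mathsf G(m)=\Big\{g\ge 2:\mathsf t(g)=\tfrac{2(m+1)}{m}(g-1)\Big\},\qquad \mathsf G(\infty)=\{g\ge 2:\mathsf t(g)=2(g-1)\}.$$

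A *regular origami* is a connected finite normal cover of the square torus, unbranched outside one point, with the pullback of $dz$. The stratum $\mathcal H(k^\ell)$ consists of the forms with exactly $\ell$ zeros, each of order $k$. A prime $p$ is a *Sophie Germain prime* if $2p+1$ is prime. We write $C_n$ for the cyclic group of order $n$ and $Q_8$ for the quaternion group.

### Known results

Schlage-Puchta and Weitze-Schmithüsen [SW] proved that $\mathsf t(g)\le4(g-1)$, with equality exactly when $2$ or $3$ divides $g-1$. Flake and Thevis [FT] determined the strata of regular origamis whose group is a $p$-group. Boulanger, Gutiérrez-Romo and Lanneau then proved the following.

**Main Theorem** ([BGL, Theorems A–F]).

**(A)** If there is no regular origami of genus $g$, then $g\in\mathsf G(\infty)$. The surfaces with $\mathsf t(g)$ translations then lie in $\mathcal H(1^{2g-2})$ and are normal covers of a torus with two branch points. Otherwise $g\in\mathsf G(m)$ for some $m\mid 2g-2$ with $3\nmid m$ and $4\nmid m$. The surfaces with $\mathsf t(g)$ translations are then, up to $\mathrm{GL}_2^+(\mathbb R)$, regular origamis in $\mathcal H(m^{(2g-2)/m})$.

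**(B)** The sets $\mathsf G(2)$ and $\mathsf G(2^\alpha-1)$, for $\alpha\ge2$, are empty.

**(C)** Let $m\equiv2\pmod 3$ be an odd prime. There are infinitely many primes $p$ such that
$$1+\frac{jmp(p^2-1)}{4(m+1)}\in\mathsf G(m)$$
for every $j\ge1$ with no prime factor less than $m$. In particular, $\mathsf G(m)$ contains infinite arithmetic progressions. For $m=5$, every prime $p\equiv11,13,59,61\pmod{72}$ has this property.

**(D)** The set $\mathsf G(\infty)$ contains $p+1$ for all primes $p\ge5$, and $pq+1$ for all distinct primes $p,q\ge5$. It contains $p^2+1$ for every prime $p$ that is not a Sophie Germain prime.

**(E)** If $p\ge5$ is a Sophie Germain prime, then $p^2+1\in\mathsf G(2p)$, and $jp^2+1\notin\mathsf G(\infty)$ for all $j\ge1$.

**(F)** Let $k,\ell\ge1$ and let $q$ be prime.

1. $\mathcal H(k^\ell)$ contains a regular origami if $k$ and $\ell$ are both even, or if $\ell=4$.
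2. For odd $\ell$, $\mathcal H(2^\ell)$ contains one if and only if $9\mid\ell$.
3. $\mathcal H(k^q)$ contains one if and only if all prime factors of $k+1$ are $\equiv1\pmod q$. (For $q=2$ this says that $k$ is even.) The translation group is then $C_{k+1}\rtimes C_q$.
4. For odd $k$ and $q$, $\mathcal H(k^{2q})$ contains one if and only if $q=3$ and $k+1$ is $2\lambda$ or $4\lambda$, where all prime factors of $\lambda$ are $\equiv1\pmod3$. The translation group is then $(C_\lambda\times C_2\times C_2)\rtimes C_3$ or $(C_\lambda\times Q_8)\rtimes C_3$, respectively.

To my knowledge, the only previous proof is that of [BGL]. It uses:

- the Feit–Thompson theorem and Burnside's $p^aq^b$ theorem;
- the theorems of Hall, Schur–Zassenhaus and Frobenius, and further transfer theory;
- the classification of 2-groups with a cyclic subgroup of index 2, and their automorphism groups;
- McCullough and Wanderley's description of the generating pairs of $\mathrm{SL}_2(p)$;
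- the theorem of [SW], which is proved there using Thompson's classification of minimal simple groups.

### What is new

We prove the whole Main Theorem, and reprove the theorem of [SW] on the way. No result of [BGL] or [SW] is assumed. From the list above we keep only the following textbook result, which we use once.

> **Frobenius' theorem** [I, Theorem 5.26]. Let $G$ be a finite group. If $N_G(U)/C_G(U)$ is a $p$-group for every $p$-subgroup $U$, then $G$ has a normal subgroup of order prime to $p$ whose index is a power of $p$.

Like [BGL], we also use the Riemann–Hurwitz formula and Dirichlet's theorem on primes in arithmetic progressions. There are four simplifications.

- One Sylow count (Lemma 5) underlies both (F3) and (F4). It replaces Feit–Thompson and the case analysis on $|G:G'|$, including the long case of perfect groups.
- One lemma (Lemma 4) gives the obstructions at both primes 2 and 3, without classifying any groups.
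- The number of zeros can be multiplied by any integer, with no coprimality condition (Lemma 2).
- The generators of $\mathrm{PSL}_2(p)$ are chosen so that their group visibly contains two opposite elementary matrices (Lemma 3). No information on subgroups is needed.

The proof also strengthens (B).

**Theorem B′.** *If $1<m<\infty$ and $\mathsf G(m)\ne\varnothing$, then $m\equiv5\pmod6$ or $m\equiv10\pmod{12}$.*

Thus the slopes $\mathsf t(g)/(g-1)=28/13$, $15/7$, $40/19$ and $52/25$, left open in [BGL], never occur: they correspond to $m=13,14,19,25$. Together with (C), the theorem shows that for prime $m$, the set $\mathsf G(m)$ is nonempty exactly when $m\equiv5\pmod6$.

## 2. From surfaces to groups

Throughout, $G=\langle x,y\rangle$ is a finite group with two chosen generators, and
$$c=[x,y]=xyx^{-1}y^{-1},\qquad H=\langle c\rangle.$$
The *type* of $G$ is $(n,\ell)=(|H|,|G:H|)$. A type *occurs* if some such $G$ has it.

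The fundamental group of the once-punctured torus is free on two generators, whose commutator is a loop around the puncture. So regular origamis correspond to triples $(G,x,y)$, with $G$ as the deck group. If the type is $(n,\ell)$ with $n\ge2$, then the branch point has $\ell$ preimages, each of ramification index $n$. The origami therefore lies in $\mathcal H((n-1)^\ell)$, and $2g-2=(n-1)\ell$.

Call $m\ge1$ *admissible for $g$* if $m\mid 2g-2$ and the type $\big(m+1,(2g-2)/m\big)$ occurs. The next lemma is the Riemann–Hurwitz argument of [SW] and [BGL].

**Lemma 1.** *The translation group of a regular origami of genus $g\ge2$ is its deck group. We have $g\in\mathsf G(m)$, where $m$ is the least integer admissible for $g$, or $m=\infty$ if there is none. The surfaces with $\mathsf t(g)$ translations are as described in* (A).

*Proof.* Let $T$ be the translation group of a pair $(X,\omega)$ of genus $g$. Near a point with stabilizer of order $e$, an invariant form can be written $\phi(z^e)\,d(z^e)$ with $\phi$ holomorphic. So $\omega$ descends to a nonzero holomorphic form on $X/T$, which therefore has genus $h\ge1$. If the branching orders are $e_1,\dots,e_r\ge2$, then
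$$0<\frac{2g-2}{|T|}=2h-2+\sum_{i=1}^r\Big(1-\frac1{e_i}\Big).$$
Each term of the sum lies in $[\frac12,1)$. Hence:

- $|T|>2g-2$ if and only if $h=r=1$. Then $X\to X/T$ is a regular origami up to $\mathrm{GL}_2^+(\mathbb R)$, and $\omega$ has $|T|/e_1$ zeros of order $e_1-1$.
- $|T|=2g-2$ if and only if $h=1$, $r=2$ and $e_1=e_2=2$. Then $\omega\in\mathcal H(1^{2g-2})$.

For a regular origami of type $(m+1,\ell)$ we have $|T|\ge|G|=(m+1)\ell>2g-2$. The first case applies, with $e_1=m+1$ and $|T|/e_1=\ell$. So $T=G$, and $|T|=\frac{m+1}{m}(2g-2)$, which decreases as $m$ grows.

It remains to show that $\mathsf t(g)\ge2g-2$ always holds. The twice-punctured torus has fundamental group $\langle a,b,c_1,c_2\mid[a,b]c_1c_2=1\rangle$. Map it onto $\mathbb Z/(2g-2)$ by $a\mapsto1$, $b\mapsto0$ and $c_1,c_2\mapsto g-1$. The resulting normal cover has two branch points of order 2, so it has genus $g$. Its $2g-2$ deck transformations are translations. ∎

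## 3. Constructions

Two small examples are immediate.

- The type $(n,4)$ occurs for every $n$. Take the dihedral group of order $4n$, with $x$ a rotation of order $2n$ and $y$ a reflection. Then $c=x^2$.
- The type $(3,9)$ occurs. Take the Heisenberg group of order 27 with its standard generators.

**Lemma 2.** *If $(n,\ell)$ occurs, then $(n,j\ell)$ occurs for every $j\ge1$.*

*Proof.* Let $S\le G\times\mathbb Z$ be generated by $(x,1)$ and $(y,0)$. The projection $S\to G$ is onto. Its kernel lies in $\{1\}\times\mathbb Z$ and contains $(x,1)^{|G|}$, so it is generated by a central element $z$ of infinite order. Thus $S/\langle z^j\rangle$ has order $j|G|$. The commutator $(c,0)$ of the generators still has order $n$ in this quotient, because $\langle z^j\rangle$ is torsion-free. ∎

Generating pairs of $\mathrm{PSL}_2(p)$ with prescribed commutator were studied in general in [MW]. The case we need has a direct proof.

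**Lemma 3.** *If $n\ge4$ and $p\equiv\pm1\pmod{2n}$ is prime, then $\mathrm{PSL}_2(p)$ has two generators whose commutator has order $n$.*

*Proof.* Take $\zeta\in\mathbb F_{p^2}^\times$ of order $2n$. Since $\zeta^p=\zeta^{\pm1}$, the element $\tau=\zeta+\zeta^{-1}$ lies in $\mathbb F_p$. Since $2n\notin\{1,3,4,6\}$, we have $\tau\notin\{2,-1,0,1\}$. Therefore $\sigma=2/(\tau-1)$ is defined, $\sigma\ne\pm2$, and $\sigma\ne\tau$. Put
$$c=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix},\qquad y=\begin{pmatrix}0&-1\\1&\sigma\end{pmatrix}.$$
The eigenvalues of $c$ are $\zeta^{\pm1}$, so $c$ has order $n$ in $\mathrm{PSL}_2(p)$.

We have $\operatorname{tr}(cy)=\tau\sigma-2=\sigma=\operatorname{tr}y$. As $\sigma\ne\pm2$, there is $x\in\mathrm{GL}_2(p)$ with $xyx^{-1}=cy$. The algebra $\mathbb F_p[y]$ is $\mathbb F_p\times\mathbb F_p$ or $\mathbb F_{p^2}$, and the determinant is its norm, which is surjective. Multiplying $x$ on the right by a unit of this algebra, we may assume $\det x=1$.

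Now $[x,y]=c$, so $\langle x,y\rangle$ contains
$$c^{-1}y=\begin{pmatrix}1&\sigma-\tau\\0&1\end{pmatrix}\quad\text{and}\quad yc^{-1}=\begin{pmatrix}1&0\\\tau-\sigma&1\end{pmatrix}.$$
Their powers give all upper and lower unitriangular matrices, and these generate $\mathrm{SL}_2(p)$. ∎

## 4. Two obstructions

The idea of applying Frobenius' theorem comes from [BGL], where it is used for $p=2$. We bound automorphism groups by P. Hall's classical count of generating tuples.

**Lemma 4.** *Suppose that $(n,\ell)$ occurs, and let $p$ be a prime with $p\mid n$ and $p^2\nmid\ell$. Then $\gcd(p^2-1,n\ell)>1$.*

*Proof.* Suppose that $|G|=n\ell$ is prime to $p^2-1$. The Sylow $p$-subgroup of $H$ is cyclic and has index at most $p$ in a Sylow $p$-subgroup of $G$. So every $p$-subgroup $U\ne1$ of $G$ has a cyclic subgroup of index $1$ or $p$, and is generated by two elements.

Let $\Phi$ be the Frattini subgroup of $U$. A pair generates $U$ if and only if it spans $U/\Phi$, which is $\mathbb F_p$ or $\mathbb F_p^2$. The number of generating pairs is therefore $|\Phi|^2(p^2-1)$ or $|\Phi|^2(p^2-1)(p^2-p)$. Since $\operatorname{Aut}U$ acts freely on these pairs, every prime factor of $|\operatorname{Aut}U|$ divides $p(p^2-1)$. Hence $N_G(U)/C_G(U)\le\operatorname{Aut}U$ is a $p$-group.

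By Frobenius' theorem, $G$ maps onto a $p$-group $P$ with kernel of order prime to $p$. The image of $c$ is nontrivial because $p\mid n$. So $P$ is nonabelian, and has a quotient of order $p^2$. That quotient is abelian, so $H$ lies in a subgroup of index $p^2$ in $G$. This contradicts $p^2\nmid\ell$. ∎

The next lemma is the main step. The observation in its proof that $D$ is normal also appears in [BGL, §6.3].

**Lemma 5.** *Let $H\le M\le G$, where $|M:H|\le2$ and $|G:M|=q$ is prime. Then $M$ is normal in $G$.*

*Proof.* Factor out the kernel of the action on $G/M$. This preserves the hypotheses and does not affect the conclusion. We may thus assume that $G\le S_q$ is transitive with point stabilizer $M$. In particular, $M$ contains no nontrivial normal subgroup of $G$.

We first show that $|H|\le q-1$. Let $a\in G\setminus M$ and $D=H\cap aHa^{-1}$. A subgroup of a finite cyclic group is determined by its order. Since $H$ is normal in $M$, it follows that $M$ normalizes $D$. Since $D$ and $aDa^{-1}$ both lie in $aHa^{-1}$, it also follows that $a$ normalizes $D$. So $D$ is normal in $\langle M,a\rangle=G$, and $D=1$.

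Consequently, if $h\in H$ fixes a point $aM\ne M$, then $h^2\in H\cap aHa^{-1}=1$. The cyclic group $H$ has at most one involution. Choose a point $aM\neq M$ that is moved by this involution, if there is one. Its stabilizer in $H$ is trivial, and its $H$-orbit avoids the point $M$. Hence $|H|\le q-1$ and $|M|\le2q-2$.

The Sylow $q$-subgroups of $G$ have order $q$. Their number $s$ divides $|M|$ and is $\equiv1\pmod q$. So either $s=q+1=|M|$ or $s=1$.

If $s=q+1=|M|$, then $q^2-1$ of the $q^2+q$ elements of $G$ have order $q$. The remaining $q+1$ elements must form $M$, so $M$ is normal.

If $s=1$, the Sylow $q$-subgroup $Q$ is normal. Since $\operatorname{Aut}Q$ is abelian, the commutator $c$ centralizes $Q$. But $c$ fixes a point and $Q$ is transitive, so $c=1$. Then $G$ is abelian, and again $M$ is normal. ∎

## 5. Prime and twice-prime index

**Proposition 6.** *For a prime $q$ and $n\ge1$, the following are equivalent:*

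1. *the type $(n,q)$ occurs;*
2. *some integer $d$ satisfies $d^q\equiv1\pmod n$ and $\gcd(d-1,n)=1$;*
3. *all prime factors of $n$ are $\equiv1\pmod q$.*

*Every group of type $(n,q)$ is $C_n\rtimes C_q$, with a generator of $C_q$ acting as the $d$-th power for some such $d$.*

*Proof.* (1)⇒(2). By Lemma 5, $H$ is normal. Take $a\notin H$ and write $aca^{-1}=c^d$. Since $a^q\in H$, we have $d^q\equiv1\pmod n$. The group $G=\langle a,c\rangle$ is abelian modulo the normal subgroup $\langle c^{d-1}\rangle$. So $c\in\langle c^{d-1}\rangle$, that is, $\gcd(d-1,n)=1$.

(2)⇒(1). Take $C_n\rtimes C_q=\langle x\rangle\rtimes\langle y\rangle$ with $yxy^{-1}=x^d$. Then $c=x^{1-d}$ has order $n$.

(2)⇒(3). Modulo each prime $p\mid n$, the integer $d$ has order exactly $q$. So $q\mid p-1$.

(3)⇒(2). By the Chinese remainder theorem, choose $d$ of order $q$ modulo each maximal prime power $p^e$ dividing $n$. The units $\equiv1\pmod p$ form a $p$-subgroup of $(\mathbb Z/p^e)^\times$, so $d\not\equiv1\pmod p$.

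Finally, (3) gives $q\nmid n$. So in the first paragraph we can take $a$ of order $q$, and $G=H\rtimes\langle a\rangle$. ∎

**Proposition 7.** *Let $n$ be even and let $q$ be an odd prime. The type $(n,2q)$ occurs if and only if $q=3$ and $n$ is $2\lambda$ or $4\lambda$, where all prime factors of $\lambda$ are $\equiv1\pmod3$. Every group of this type is $(C_\lambda\times L)\rtimes C_3$, with $L=C_2\times C_2$ or $L=Q_8$, respectively.*

*Proof.* We use the classical sign argument:

> $(*)$ If $h$ has even order and $\langle h\rangle$ has odd index in a finite group $K$, then $K$ has a characteristic subgroup of index 2 that does not contain $h$.

Indeed, left multiplication by $h$ on $K$ is a product of an odd number of cycles of even length. So we can take the kernel of the sign of the regular representation. This kernel is characteristic because the sign of an element depends only on its order.

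Let $G$ have type $(n,2q)$. Write $H=A\times B$, where $A\ne1$ is a 2-group and $\lambda=|B|$ is odd.

*Step 1: $G$ has no subgroup of index 2.* Such a subgroup would contain $H$ with index $q$. By $(*)$, $G$ would then have a normal subgroup of index 4 not containing the commutator $c$. This is impossible, since groups of order 4 are abelian.

*Step 2: $M=N_G(A)$ is normal of index $q$.* If $A$ were normal, $G/A$ would have order $2q\lambda$, and $(*)$ applied to an involution of $G/A$ would contradict Step 1. So $M\ne G$. Let $L$ be a Sylow 2-subgroup of $G$ containing $A$. Then $|L:A|=2$, so $M$ contains both $L$ and $H$. It follows that $|G:M|=q$ and $|M:H|=2$. By Lemma 5, $M$ is normal.

*Step 3: $q=3$ and $M=B\times L$.* The $q$ conjugates of $A$ are normal 2-subgroups of $M$, so they all lie in $L$, with index 2. Any two of them generate $L$. Hence $L$ is normal in $G$ and is generated by two elements. A two-generator group has at most three subgroups of index 2, so $q=3$. Also $B$ is normal in $M$, being characteristic in $H$. Thus $M=B\times L$.

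*Step 4: $L$ is $C_2\times C_2$ or $Q_8$.* The conjugates $A_1,A_2,A_3$ of $A$ are all the subgroups of index 2 in $L$. Put $Z=A_1\cap A_2$. Then $L/Z\cong C_2\times C_2$, and its three subgroups of order 2 are the $A_i/Z$. So $Z=A_1\cap A_2\cap A_3$ is normal in $G$, and every element of $L\setminus Z$ generates one of the cyclic 2-groups $A_i$. Since $Z$ is a cyclic 2-group, $\operatorname{Aut}Z$ is a 2-group. By Step 1, $Z$ is therefore central in $G$.

Take conjugate generators $u$ of $A_1$ and $v$ of $A_2$. As $u^2\in Z$ is central, $v^2=u^2$. The element $w=uv^{-1}$ lies in $L\setminus Z$, so it has order $|A|$. Moreover,
$$vwv^{-1}=vuv^{-2}=vu^{-1}=w^{-1}.$$
Since $w^2\in Z$ is central, this gives $w^4=1$. If $|A|=2$, then $L=C_2\times C_2$. If $|A|=4$, then $L$ has order 8 and has six elements of order 4, so $L=Q_8$.

*Step 5: the condition on $\lambda$.* The quotient $G/L$ has type $(\lambda,3)$. By Proposition 6, all prime factors of $\lambda$ are $\equiv1\pmod3$. In particular $3\nmid|M|$, so an element of order 3 gives $G=M\rtimes C_3$.

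*Existence.* Given such a $\lambda$, take $d$ as in Proposition 6 for the type $(\lambda,3)$. Write $C_\lambda=\langle b\rangle$. Form $(C_\lambda\times Q_8)\rtimes\langle y\rangle$, where $y$ has order 3 and acts by $b\mapsto b^d$ and $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$. Let $x=b\mathbf i$. Since $\lambda$ is odd, $\langle x\rangle$ contains $b$ and $\mathbf i$, so $x$ and $y$ generate the group. Their commutator $b^{1-d}\,\mathbf i\mathbf j^{-1}$ has order $4\lambda$. This gives the type $(4\lambda,6)$, and the quotient by $\{\pm1\}\le Q_8$ gives $(2\lambda,6)$. ∎

## 6. Proof of the Main Theorem and Theorem B′

**Part (F).** By Section 2, $\mathcal H(k^\ell)$ contains a regular origami with translation group $G$ exactly when $G$ has type $(k+1,\ell)$ for some pair of generators. So (F3) and (F4) are Propositions 6 and 7.

Part (F1) follows from the dihedral example, and from Proposition 6 with $q=2$ together with Lemma 2.

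For (F2), the Heisenberg example and Lemma 2 give the type $(3,\ell)$ whenever $9\mid\ell$. If $\ell$ is odd and $9\nmid\ell$, Lemma 4 with $p=3$ excludes this type.

**Parts (A) and (B), and Theorem B′.** The types $(2,4)$ and $(2,6)$ occur, by the dihedral example and Proposition 7. By Lemma 2, if $2$ or $3$ divides $g-1$, then $1$ is admissible for $g$, and $g\in\mathsf G(1)$. For the other genera we claim:

> $(\dagger)$ If $\gcd(g-1,6)=1$, then every $m$ admissible for $g$ satisfies $m\equiv5\pmod6$ or $m\equiv10\pmod{12}$.

Put $n=m+1$ and $\ell=(2g-2)/m$. Then $m\ell\equiv2\pmod4$ and $3\nmid m\ell$.

- If $m$ is odd, then $2\mid n$ and $4\nmid\ell$. Lemma 4 with $p=2$ gives $3\mid n\ell$, so $3\mid n$. Thus $m\equiv5\pmod6$.
- If $m$ is even, then $m\equiv2\pmod4$ and $n\ell$ is odd. Lemma 4 with $p=3$ gives $3\nmid n$. Since also $3\nmid m$, we get $m\equiv1\pmod3$. Thus $m\equiv10\pmod{12}$.

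This proves $(\dagger)$. With Lemma 1, it gives Theorem B′ and the theorem of [SW]. Neither residue class in $(\dagger)$ contains the number $2$, a multiple of $3$ or $4$, or a number $2^\alpha-1$. So (B) holds, and Lemma 1 supplies the rest of (A).

**Part (C).** Put $n=m+1$, a multiple of 6. Fix $\varepsilon=\pm1$ and let
$$f(u)=u(nu+\varepsilon)(2nu+\varepsilon).$$
Suppose that $p=2nu+\varepsilon$ is prime. Then $f(u)=p(p^2-1)/(4n)$ and $|\mathrm{PSL}_2(p)|=2nf(u)$. By Lemmas 3 and 2, the type $(n,2jf(u))$ occurs for all $j\ge1$. So $m$ is admissible for $g=1+jmf(u)$.

Let $R$ be the product of the primes less than $m$. If $jf(u)$ is prime to $R$, then so is $g-1$. The only divisors of $2g-2$ less than $m$ are then $1$ and $2$, and $(\dagger)$ excludes both. Hence $g\in\mathsf G(m)$. Taking $j\equiv1\pmod R$ gives an infinite arithmetic progression.

It remains to find infinitely many primes $p=2nu+\varepsilon$ with $f(u)$ prime to $R$. We have $f(u)\equiv u\pmod6$. Modulo a prime $r\ge5$, the polynomial $f$ is nonzero and has at most three roots. By the Chinese remainder theorem, there is $u_0$ with $f(u_0)$ prime to $R$. Then $2nu_0+\varepsilon$ is prime to $2nR$, and Dirichlet's theorem gives infinitely many primes $2nu+\varepsilon$ with $u\equiv u_0\pmod R$.

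For $m=5$ we have $R=6$. The condition is then $p=12u\pm1$ with $\gcd(u,6)=1$, that is, $p\equiv11,13,59,61\pmod{72}$.

**Parts (D) and (E).** Since 2 and 3 are Sophie Germain primes, it suffices to consider $g-1=p$ and $g-1=pq$, where $p,q\ge5$ are primes, possibly equal. Suppose that $m$ is admissible for $g$, and put $\ell=(2g-2)/m$. Then $m>2$ by $(\dagger)$. Also $\ell>1$, because a group with $c\ne1$ is not cyclic.

If $m$ is odd, then $m+1$ is even and $\ell$ is $2$, $2p$ or $2q$. Propositions 6 and 7 exclude this. So $m$ is even. This forces $g-1=pq$ and, after exchanging $p$ and $q$ if necessary, $(m,\ell)=(2p,q)$.

By Proposition 6, all prime factors of $2p+1$ are $\equiv1\pmod q$. Thus $q\mid2p$, so $q=p$. Every prime factor of $2p+1$ then exceeds $p$, so $2p+1$ is prime.

An admissible $m$ can therefore exist only if $g=p^2+1$ for a Sophie Germain prime $p$, and then $m=2p$. This proves (D).

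Conversely, for a Sophie Germain prime $p\ge5$, the type $(2p+1,jp)$ occurs for all $j\ge1$, by Proposition 6 and Lemma 2. So $2p$ is admissible for $jp^2+1$. For $j=1$ it is the only admissible value, which proves (E). ∎
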